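\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Theorem 5.3}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\xe}{x_{\mathrm{ess}}}

\begin{document}

\title[Spanning Surfaces for Links that Alternate on a Boundary]{Spanning Surfaces for Links that Alternate on the Boundary of a 3-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams and Kindred showed that every spanning surface for an alternating link in $S^3$ has the genus, orientability and aggregate slope of a layered surface with added crosscaps and handles. We extend this classification to links that alternate on a boundary component, of any genus, of any compact oriented 3-manifold, and we add the mod 2 homology class to the invariants. In thickened surfaces this gives formulas for the Euler characteristics and slopes of all spanning surfaces and for the Seifert genus.

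Orientability is matched with one exception. For connected diagrams in a thickened surface, we show that the exception is unavoidable exactly when the genus is at least two. We also show that the aggregate slope cannot be replaced by the slopes of the individual components, even in $S^3$.
\end{abstract}
\maketitle

\section{Introduction}

A spanning surface for a link $L$ is a compact embedded surface, orientable or not, with boundary $L$ and no closed components. For an alternating diagram in $S^3$, Seifert's algorithm produces an oriented spanning surface of least genus. This was proved by Murasugi \cite{Mu} and Crowell \cite{Cr}, and geometrically by Gabai \cite{G}. Adams and Kindred extended it to all spanning surfaces, using the layered surfaces (now usually called state surfaces) that arise when the crossings are smoothed in arbitrary ways.

\begin{theorem}[\cite{AK}]\label{AK}
Let $D\subset S^2$ be an alternating diagram of $L\subset S^3$. Every spanning surface for $L$ has the same genus, orientability and aggregate slope as some surface obtained from a basic layered surface for $D$ by adding crosscaps and handles.
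\end{theorem}

This theorem underlies later work on crosscap numbers of alternating links \cite{KL,K1,CKLSV,BKP} and on the geography of their spanning surfaces \cite{KPSR}. Its proof finds a half-twisted band at some crossing by counting the regions of the diagram, and the count needs the projection surface to have positive Euler characteristic.

Links that alternate on other surfaces have also been studied extensively. Their checkerboard surfaces are essential under suitable hypotheses \cite{HP,K2}. In thickened surfaces there is a version of Seifert's algorithm \cite{BGHNW}, and a knot that bounds has two crosscap numbers, one for each mod 2 homology class of spanning surfaces \cite{BCK}. We know of no earlier analogue of Theorem \ref{AK} in this setting.

Here we allow the diagram to lie on a boundary component $\Sigma$ of an arbitrary compact oriented 3-manifold $Y$. A \textbf{layered surface} is built from a state by capping the contractible circles with disks, capping the remaining circles with a surface in $Y$, and attaching a half-twisted band at each crossing. The following theorem is proved in Section \ref{S:main}.

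\begin{maintheorem}
Let $D$ be an alternating diagram of a link $L$ on a boundary component $\Sigma$ of a compact, connected, oriented $3$-manifold $Y$, and let $S\subset Y$ be a spanning surface for $L$.
\begin{enumerate}
\item[(a)] Some spanning surface $T$, obtained from a basic layered surface for $D$ by adding crosscaps and handles, has the same Euler characteristic, aggregate slope and mod $2$ homology class as $S$.
\item[(b)] If $S$ is nonorientable, then $T$ can be chosen so that either it is nonorientable, or else no crosscaps are added and its state is a Seifert state with a circle that is essential in $\Sigma$.
\item[(c)] If $S$ is oriented, then some oriented spanning surface, obtained from a layered surface on the Seifert state by adding handles, has the same Euler characteristic, aggregate slope and oriented boundary as $S$.
\end{enumerate}
\end{maintheorem}

The diagram need not be reduced, connected or cellular, $\Sigma$ may be compressible, and $Y$ may be reducible. When $Y$ is a ball, the second alternative in (b) cannot occur, and we recover Theorem \ref{AK}.

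Section \ref{S:imp} makes the classification explicit for thickened surfaces and extends the Murasugi--Crowell theorem to them. It then tests the natural stronger statements. One would like to drop the second alternative in (b). For connected diagrams in $\Sigma\times I$, we show that this can be done, with a slightly larger class of model surfaces, when $\Sigma$ is a torus. In every higher genus it fails, even if the models include all surfaces with a band at every crossing (Theorem \ref{orient}). One would also like to prescribe the slope on each component. This fails for a seven-crossing link in $S^3$ (Theorem \ref{slopes}). Finally, the theorem does not extend to arbitrary surfaces $\Sigma\subset Y$.

We do not give a general test for orientability in the exceptional case of (b), and we do not determine which vectors of individual slopes occur.

The induction on crossing bands is that of \cite{AK}, which follows \cite{G}, and our normal form is Menasco's \cite{M}. The new ingredient is to replace the count of regions by a theorem of Waldhausen, applied only to the part of $S$ above the diagram. The examples in Section \ref{S:imp} are in the spirit of the Seifert surfaces of Hirasawa and Sakuma \cite{HS}, which arise from no alternating diagram.

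\section{Background}

Fix a collar $\Sigma\times[-2,1]$ in $Y$ with $\Sigma\times\{1\}\subset\partial Y$, and identify $\Sigma$ with $\Sigma\times\{0\}$. The words above, below and vertical refer to this collar. Put $Y_-=Y\setminus(\Sigma\times(-1,1])$.

Let $D\subset\Sigma$ be a nonempty alternating diagram with $n$ crossings. It may contain \textbf{free circles}, that is, components without crossings. The link $L$ coincides with $D$ except near each crossing, where the understrand makes a small \textbf{dip} below $\Sigma$.

A surface \textbf{bounded by} $L$ is a compact surface $S$ embedded in the interior of $Y$ with $\partial S=L$. It may have closed components, and we put
\[
\chi^*(S)=\chi(S)-2\,\#\{\text{closed components of }S\}.
\]
Two such surfaces are \textbf{homologous} if they agree in $H_2(Y,L;\mathbb Z/2)$.

The \textbf{twist} $\tau(S)$ is the signed number of turns that $S$ makes around $L$ relative to the vertical framing, summed over all components. The \textbf{aggregate slope} is $\tau(S)$ plus the sum of the signs of the self-crossings of the components. In $S^3$ this is the sum of the boundary slopes, as in \cite{AK}. Since $D$ is fixed, we work with $\tau$.

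Adding a \textbf{handle} means tubing along an arc whose interior misses the surface. It lowers $\chi$ by two and preserves $\tau$. Adding a \textbf{crosscap} means taking the boundary sum with a small M\"obius band. It lowers $\chi$ by one and changes $\tau$ by $2$ or $-2$, as we choose. Both operations preserve the homology class. With one handle for each closed component, any $S$ becomes a spanning surface of Euler characteristic $\chi^*(S)$.

A \textbf{compression} is a surgery along any disk $E$ with $E\cap S=\partial E$, even if $\partial E$ is trivial in $S$. It preserves $\tau$ and the homology class. It preserves $\chi^*$ if it splits off a closed component, and otherwise it raises $\chi^*$ by two.

Now regard $S$ as lying in the exterior of a thin tube $N(L)$. Let $E$ be a disk whose boundary consists of an arc in $S$ and an arc $a\subset\partial N(L)$, and which is otherwise disjoint from $S\cup N(L)$. Suppose that $a$ and a subarc $\phi$ of $\partial S$ form a meridian, so that $S$ makes one turn along $\phi$. Surgery along $E$ is called a \textbf{meridianal boundary compression} \cite{AK}.

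\begin{prop}\label{merid}
In this situation $S$ is nonorientable. The surgery gives a homologous surface bounded by $L$, raises $\chi^*$ by one, and replaces the turn along $\phi$ by a turn in the opposite direction.
\end{prop}

\begin{proof}
The arc $a$ leaves $\partial S$ on one side and returns on the other, which is impossible if $S$ is two-sided. The new boundary curve runs along $a$, back along $\phi$, and along $a$ again, so it is a longitude with the turn reversed. The surgery raises $\chi$ by one, preserves the relative homology class, and creates no closed component.
\end{proof}

A \textbf{simplification} is a finite sequence of ambient isotopies preserving $L$, compressions, meridianal boundary compressions, and deletions of spheres that bound balls.

We use the following result of Waldhausen \cite[Proposition 3.1]{W}. When $\Sigma$ is a sphere it follows from Alexander's theorem.

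\begin{prop}\label{wald}
Let $G$ be an incompressible surface properly embedded in $\Sigma\times[0,1]$, with $\partial G\subset\Sigma\times\{0\}$ and with no component a sphere that bounds a ball. After an isotopy fixed on the boundary, each component of $G$ projects homeomorphically onto a subsurface of $\Sigma$.
\end{prop}

Such a $G$ is automatically two-sided, because $H_2(\Sigma\times[0,1],\Sigma\times\{0\};\mathbb Z/2)=0$.

\section{Layered Surfaces}

\subsection{Construction}

A \textbf{state} $x$ is a choice of smoothing at each crossing, and we also write $x$ for the resulting circles in $\Sigma$. Let $d(x)$ be the number of circles that are contractible in $\Sigma$, and let $\xe$ be the union of the others. A \textbf{Seifert state} is one whose smoothings all respect some orientation of $L$.

Each smoothing is undone by attaching a half-twisted \textbf{crossing band}. Attaching this band to any surface lowers $\chi^*$ by one and changes the twist by $\pm1$, according to the handedness of the band. The two smoothings of a crossing give opposite signs (see \cite[Section 3]{AK}). Let $\sigma(x)$ be the sum of these signs over all crossings.

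A \textbf{filling} of $x$ is a properly embedded surface $F\subset Y_-$ with $\partial F=\xe\times\{-1\}$. It may be empty or have closed components. The \textbf{layered surface} $T(x,F)$ is the union of the following pieces:
\begin{enumerate}
\item the filling $F$ and the annuli $\xe\times[-1,0]$;
\item the disks in $\Sigma$ bounded by the contractible circles, pushed slightly downward so as to be disjoint;
\item the $n$ crossing bands.
\end{enumerate}
If $\Sigma$ is a sphere, we use the disks that miss a fixed point off $D$. By construction,
\[
\chi^*(T(x,F))=d(x)-n+\chi^*(F),\qquad \tau(T(x,F))=\sigma(x).
\]

The state and its layered surfaces are \textbf{basic} if no change of a single smoothing splits a circle into two circles, one of them contractible. On a sphere this says that no crossing band joins a circle to itself. If $Y$ is a ball, then $F$ is closed and orientable and can be traded for handles, so we recover the model surfaces of \cite{AK}.

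\subsection{Properties}

\begin{prop}\label{basic}
Seifert states are basic. If $x$ is not basic, then there is a layered surface $T(x',F')$ with $d(x')=d(x)+1$ which, after one crosscap is added, has the same $\chi^*$, twist and homology class as $T(x,F)$.
\end{prop}

\begin{proof}
If changing a smoothing splits a circle, then the two arcs of that smoothing are antiparallel along the circle. In a Seifert state they are parallel.

Suppose that a change splits off a contractible circle, and let $x'$ be the new state. Then $d(x')=d(x)+1$ and $\sigma(x')=\sigma(x)\pm2$. Also $x'_{\mathrm{ess}}$ is obtained from $\xe$ by an isotopy supported in a disk, which carries $F$ to a filling $F'$. The two layered surfaces differ only within the part of the collar over a disk, so they are homologous. One crosscap corrects both $\chi^*$ and $\tau$.
\end{proof}

Fillings will first appear as immersed surfaces. Part (ii) of the next lemma is standard cut and paste.

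\begin{lemma}\label{resolve}
Let $F_0$ be a compact surface properly immersed in $Y_-$. Suppose that its only singularities are transverse interior double curves, each the image of two disjoint two-sided circles.
\begin{enumerate}
\item[(i)] There is an embedded surface $F$ with the same boundary, mod $2$ homology class and Euler characteristic as $F_0$, and with no more closed components.
\item[(ii)] If $F_0$ is oriented and has no closed components, then there is an oriented embedded surface $F$ without closed components, with the same oriented boundary and with $\chi(F)\ge\chi(F_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We resolve one double curve at a time. Cutting along its two preimages leaves four new boundary circles $1,2,3,4$, and $F_0$ is recovered by gluing the pairs $\{1,2\}$ and $\{3,4\}$. The other two pairings are the two resolutions of the double curve. Both preserve $\chi$ and the homology class.

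Call a subset of $\{1,2,3,4\}$ isolated if it is the entire boundary of a union of components of the cut surface. For any pairing, the number of closed components that contain glued circles is $\epsilon+\epsilon'$. Here $\epsilon=1$ if $\{1,2,3,4\}$ is isolated, $\epsilon'=1$ if some pair of the pairing is isolated, and each is $0$ otherwise.

Isolated sets are closed under symmetric difference. The symmetric difference of a pair from one resolution and a pair from the other is $\{1,2\}$ or $\{3,4\}$. So if both resolutions have $\epsilon'=1$, then so does the original pairing. Hence some resolution does not increase the number of closed components.

(ii) Suppose that some preimage circle bounds a disk in $F_0$, and let $E$ be an innermost such disk. Cut the other sheet along $\partial E$ and cap it with two parallel copies of $E$. This removes a double curve, preserves the orientation and raises $\chi$ by two. At most one closed component appears. Discarding it lowers $\chi$ by at most two.

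Repeat until no preimage circle bounds a disk, and then resolve all double curves compatibly with the orientation. Any closed component of the result is assembled from pieces that are not disks, so it has $\chi\le0$. Discard these components.
\end{proof}

\section{Menasco Structure}

\subsection{Menasco form}

At a crossing $c$, the dip and its projection to $\Sigma$, called its \textbf{shadow}, bound a vertical disk $V_c$. The crossing point $c$ lies on the overstrand, in the middle of the shadow. Let $v_c\subset V_c$ be the vertical segment from $c$ to the dip.

Let $S$ be bounded by $L$, and let $\nu$ be the normal direction in which $S$ leaves $L$. We say that $S$ is in \textbf{Menasco form} if the following conditions hold.
\begin{enumerate}
\item The direction $\nu$ points straight up at each crossing point, points down along each dip, and rotates monotonically along each edge of $D$. On each free circle it either rotates monotonically or always points straight down.
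\item $S\setminus L$ is transverse to $\Sigma$.
\item $S\setminus L$ meets each $V_c$ in disjoint arcs, called \textbf{saddles}, each of which crosses $v_c$ once and has both ends on the shadow.
\end{enumerate}
As in \cite{M}, we reach this position by making $S$ transverse to the segments $v_c$ and expanding a thin neighborhood of each $v_c$ to a neighborhood of $V_c$. The number of saddles is then the number of points in which $S\setminus L$ meets these segments.

A point of $L$ where $\nu$ is horizontal is a \textbf{switch}. Since $D$ alternates, \emph{every edge contains a switch}. Consecutive switches on an edge or a free circle point to opposite sides. The switches separate the \textbf{upper} segments of $L$, where $\nu$ points above the horizontal, from the \textbf{lower} segments.

Let $S_+$ be the closure of the part of $S$ above $\Sigma$. It is properly embedded in $\Sigma\times[0,1]$ and misses $\Sigma\times\{1\}$. Its boundary consists of the upper segments and the curves of $(S\setminus L)\cap\Sigma$. At a switch, $\partial S_+$ turns off $D$ in the direction of $\nu$. Apart from the upper segments, $\partial S_+$ meets $D$ only at the ends of saddles.

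\subsection{Finding a crossing band}

The next lemma generalizes the crossing band lemma of \cite[Section 5]{AK}. Its proof makes no assumption about the manifold below the collar.

\begin{lemma}\label{band}
If $n>0$, every surface bounded by $L$ can be simplified to one that contains a crossing band. If $n=0$, every such surface can be simplified to one that leaves $L$ straight downward.
\end{lemma}

\begin{proof}
Among all simplifications in Menasco form, choose one, $S$, with the fewest saddles and then the fewest switches. If there are no switches, then $n=0$ and we are done. So suppose that there is a switch. We will find a crossing band.

Compress $S_+$ until it is incompressible, and delete its spheres that bound balls. This changes neither count, and Proposition \ref{wald} now applies. Each component $P$ of $S_+$ with boundary is parallel to a subsurface $R_P\subset\Sigma$, through a region $Q_P$ that misses $\Sigma\times\{1\}$. Any two of these regions are nested or disjoint.

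Among the components whose boundary meets $D$, choose $P$ with $Q_P$ minimal, and write $R=R_P$. Every other component inside $Q_P$ has boundary disjoint from $D$. In particular, the interior of $R$ contains no switch, crossing point or saddle end.

Let $b$ be an arc properly embedded in $R$ whose interior misses $\partial S_+$. Then $b$ misses $R_{P'}$ for every other component $P'$ inside $Q_P$. In the coordinates of Proposition \ref{wald}, the vertical disk between $b$ and $P$ therefore has interior disjoint from $S$. Call this disk $E_b$.

We claim that $D$ enters the interior of $R$ from its boundary. If $\partial P$ contains a crossing point or a saddle end, then a shadow crosses $\partial R$ there. Otherwise $\partial P$ contains an upper segment within one edge or free circle. At the two ends of this segment, $\partial R$ turns off $D$ to opposite sides. Since $R$ lies on only one side of the segment, $R$ has a reflex corner at one end, and there $D$ continues into $R$.

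So there is an arc $\kappa\subset D$ properly embedded in $R$. Each of its endpoints is a saddle end, a crossing point or a switch. It contains no entire edge, since every edge contains a switch. Hence, if one endpoint lies in a shadow, the other lies either in the same half of that shadow or at the first switch of the adjoining edge. This leaves three cases.

\emph{Case 1: some endpoint is a saddle end}, say at the crossing $c$. The saddles and $v_c$ cut $V_c$ into pieces, and exactly one piece $V'$ meets $\kappa$ in an arc. The union $E_\kappa\cup V'$ is a disk with interior disjoint from $S$.

If the other endpoint is also a saddle end, this disk is a bigon between $S$ and $v_c$. Otherwise, in the exterior of $N(L)$, it is a triangle with one side on each of $S$, $v_c$ and $\partial N(L)$. Sliding $S$ across the disk removes two points or one point of intersection with $v_c$ and creates none. This contradicts the minimality of the number of saddles.

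\emph{Case 2: both endpoints are switches.} Then $\kappa$ is a lower segment of an edge or free circle. Let $m$ be the number of switches on that edge or circle. We have $m\ge3$. On an edge this holds because $m$ is odd. On a free circle with $m=2$, the region $R$ would lie on both sides of the upper segment.

The two switches point to opposite sides. Between them $\partial S$ passes under the tube $N(L)$, while $E_\kappa\cap\partial N(L)$ passes over it, so these two arcs form a meridian. By Proposition \ref{merid}, surgery along $E_\kappa$ reverses one turn. After $\nu$ is made monotone again, the edge or circle has $|m-4|<m$ switches, and there are no new saddles. This is again a contradiction.

\emph{Case 3: $\kappa$ joins a crossing point $c$ to a switch $p$.} At $p$, the boundary of $R$ leaves $D$ on the side to which $\nu$ points. Let $b\subset R$ be a close parallel copy of $\kappa$ on the other side, running from the overstrand near $c$ to the upper segment just beyond $p$. It cuts a thin triangle off one corner at $c$.

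Push $S$ across $E_b$, keeping $L$ fixed, so that $S$ contains a flat band in $\Sigma$ with core $b$. In the local checkerboard surface that contains this corner, the flat band is parallel to a crossing band at $c$. An ambient isotopy preserving $L$ slides the first band onto the second.
\end{proof}

\section{Main Results}\label{S:main}

Repeated use of Lemma \ref{band} reduces a spanning surface to a surface bounded by the essential circles of a state.

\begin{prop}\label{reduce}
Let $S$ be a spanning surface for $L$. There are a state $x$, integers $k,p\ge0$, and a surface $S_0$ bounded by $\xe$ and leaving it straight downward, with the following properties.
\begin{enumerate}
\item $\chi(S)=d(x)-n+\chi^*(S_0)-k-2p$, and $\tau(S)-\sigma(x)$ is a sum of $k$ terms $\pm2$.
\item $S$ is homologous to the mod $2$ sum of $S_0$, the crossing bands of $x$, and the disks bounded by its contractible circles.
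\item If $S$ is oriented, then $k=0$, $x$ is the Seifert state, and the orientation of $\xe$ extends over $S_0$.
\item Suppose that $k=p=0$, that $x$ is the Seifert state of an orientation of $L$, and that the resulting orientation of $\xe$ extends over $S_0$. Then $S$ is orientable.
\end{enumerate}
\end{prop}

\begin{proof}
If $n>0$, simplify $S$ to contain a crossing band, and remove the band. The result is bounded by the link of a smoothed diagram, which is again alternating. After $n$ such steps and one more application of Lemma \ref{band}, we have a surface that is bounded by a state $x$ and leaves it straight downward.

Let $K$ be an innermost contractible circle of $x$, bounding the disk $\Delta\subset\Sigma$. The surface meets the interior of $\Delta$ in circles, which we remove by compressing along innermost subdisks. One more compression, along a copy of $\Delta$ just below $\Sigma$, splits off a disk bounded by $K$. Delete this disk and $K$, and repeat. What remains at the end is $S_0$.

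Let $k$ be the number of meridianal boundary compressions used, and let $p$ be the number of compressions that raised $\chi^*$. Adding up the effects of the operations gives (1) and (2).

If $S$ is oriented, then so is every intermediate surface. No meridianal boundary compression can then occur, and each crossing band is compatible with the orientation. This gives (3).

For (4), reverse the process. Since $p=0$, reversing a compression means tubing a closed component to another component, and the closed component can be oriented to match. Each crossing band is compatible with the orientation because $x$ is the Seifert state. Since $k=0$, no other step affects orientability.
\end{proof}

\begin{cor}\label{conn}
If $D$ is connected, then every spanning surface for $L$ is connected.
\end{cor}

\begin{proof}
We show by induction on $n$ that, for any alternating diagram and any surface bounded by its link, each connected piece of the diagram lies in one component of the surface. This is trivial for $n=0$.

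Simplification never merges components, so we may assume that the surface contains a crossing band. Removing the band turns one piece of the diagram into one or two pieces. By induction each of these lies in one component, and the band joins them.
\end{proof}

So for connected diagrams, Euler characteristic and orientability determine the homeomorphism type of a spanning surface.

\begin{theorem}\label{main}
Let $D$ be an alternating diagram of a link $L$ on a boundary component $\Sigma$ of a compact, connected, oriented $3$-manifold $Y$, and let $S\subset Y$ be a spanning surface for $L$.
\begin{enumerate}
\item[(a)] Some spanning surface $T$, obtained from a basic layered surface for $D$ by adding crosscaps and handles, has the same Euler characteristic, aggregate slope and mod $2$ homology class as $S$.
\item[(b)] If $S$ is nonorientable, then $T$ can be chosen so that either it is nonorientable, or else no crosscaps are added and its state is a Seifert state with a circle that is essential in $\Sigma$.
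\item[(c)] If $S$ is oriented, then some oriented spanning surface, obtained from a layered surface on the Seifert state by adding handles, has the same Euler characteristic, aggregate slope and oriented boundary as $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $x,k,p,S_0$ from Proposition \ref{reduce}. Shrink the collar vertically so that $S_0$ moves into the interior of $Y_-$, with its boundary at level $-3/2$. Then attach the annuli $\xe\times[-3/2,-1]$.

Since $S_0$ leaves its boundary straight downward, in general position it meets the interiors of these annuli only in circles. We obtain an immersed copy $F_0$ of $S_0$ that satisfies the hypotheses of Lemma \ref{resolve}.

(a) Lemma \ref{resolve}(i) gives a filling $F$ with $\chi^*(F)=\chi^*(S_0)+2q$ for some $q\ge0$. The surface $T(x,F)$ is homologous to $S$. Join its closed components to the rest with one handle each, and add $p+q$ further handles. Then add $k$ crosscaps, with the signs in Proposition \ref{reduce}(1). The result has the Euler characteristic, twist and homology class of $S$.

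If $x$ is not basic, apply Proposition \ref{basic} until it is. This process stops, because $d(x)$ increases at each step.

(b) A handle can be traded for two crosscaps of opposite signs, so $T$ can be made nonorientable unless $k=p=q=0$. If $x$ is not a Seifert state, then $T(x,F)$ is nonorientable, and so is $T$.

Suppose then that $k=p=q=0$, that $x$ is a Seifert state, and that $\xe$ is empty. No annuli were attached, so $F$ is a copy of $S_0$. By Proposition \ref{reduce}(4) it is nonorientable, and hence so is $T$.

(c) Now $k=0$, $x$ is the Seifert state, and $F_0$ is oriented. Discard the closed components of $F_0$. What remains has Euler characteristic at least $\chi^*(S_0)$.

Lemma \ref{resolve}(ii) gives a filling $F$ for which $T(x,F)$ is an oriented spanning surface with $\chi(T(x,F))\ge\chi(S)$ and twist $\sigma(x)=\tau(S)$. The two Euler characteristics have the same parity, since both surfaces are orientable with boundary $L$. Adding orientable handles completes the proof.
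\end{proof}

\section{Implications}\label{S:imp}

\subsection{Thickened surfaces}

Let $Y=\Sigma\times I$, where $\Sigma$ has positive genus, and suppose that $L$ has a spanning surface. For each state $x$ there are then exactly two subsurfaces $R\subset\Sigma$ with $\partial R=\xe$. They are complementary, and they are $\varnothing$ and $\Sigma$ when $\xe$ is empty. Write $T(x,R)$ for the layered surface whose filling is a copy of $R$.

\begin{cor}\label{geog}
There is a spanning surface in the mod $2$ class $\xi$ with Euler characteristic $e$ and twist $t$ if and only if, for some $T(x,R)$ in the class $\xi$ and some integer $j\ge0$, the number $t-\sigma(x)$ is even and
\[
e=d(x)-n+\chi^*(R)-\tfrac12|t-\sigma(x)|-2j.
\]
\end{cor}

\begin{proof}
Adding crosscaps and handles to $T(x,R)$ realizes these values. For the converse, by Theorem \ref{main}(a) it is enough to show that every filling $F$ is homologous to some $R$ for which $\chi^*(R)-\chi^*(F)$ is even and nonnegative.

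Compress $F$, delete spheres, and apply Proposition \ref{wald} upside down. Let $m(Q)$ be the number of sheets over a component $Q$ of $\Sigma\setminus\xe$, and let $R$ be the closure of the union of those $Q$ with $m(Q)$ odd. Then $R$ is homologous to $F$.

Each $\chi(Q)$ is nonpositive, so $\chi(F)=\sum m(Q)\chi(Q)$ is at most $\chi(R)$ and has the same parity. Finally, $R$ has a closed component only if $R=\Sigma$, and in that case $F$ has one too.
\end{proof}

Thus the largest Euler characteristic in the class $\xi$ is the maximum $\mu$ of $d(x)-n+\chi^*(R)$ over the $T(x,R)$ in that class. Among nonorientable surfaces it is $\mu$ or $\mu-1$, and it is $\mu$ whenever some maximizing $T(x,R)$ is nonorientable. This determines the crosscap numbers of \cite{BCK} exactly in the latter case, and to within one in general.

The next corollary extends the Murasugi--Crowell theorem.

\begin{cor}
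Let $L$ be oriented and null-homologous, with Seifert state $x$. Choose integers $h(Q)$, indexed by the components of $\Sigma\setminus\xe$, with $\partial\sum h(Q)Q=\xe$. The largest Euler characteristic of an oriented spanning surface for $L$ is
\[
d(x)-n+\max_{j\in\mathbb Z}\sum_Q|h(Q)-j|\,\chi(Q).
\]
\end{cor}

\begin{proof}
By Theorem \ref{main}(c), we need only consider oriented fillings without closed components. After compressing, discarding closed components and applying Proposition \ref{wald}, the signed number of sheets over $Q$ is $h(Q)-j$ for a constant $j$. Since $\chi(Q)\le0$, this gives the upper bound.

The maximum is attained with $\min h\le j\le\max h$. For such $j$, push down the subsurfaces $\{h\ge i\}$ for $i>j$, and the oppositely oriented subsurfaces $\{h\le i\}$ for $i<j$. They form a filling without closed components that attains the bound.
\end{proof}

\subsection{Orientability}

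Call a spanning surface \textbf{banded} if it contains a crossing band at every crossing of $D$. This includes all the model surfaces above, and all layered surfaces of \cite{AK}, whatever the heights of their disks.

\begin{theorem}\label{orient}
Let $Y=\Sigma\times I$, where $\Sigma$ has genus $g$. If $g\le1$, then every spanning surface for a connected alternating diagram has the Euler characteristic, aggregate slope and orientability of a banded surface. For every $g\ge2$, there is a connected alternating diagram whose crosscap number is attained by no banded surface.
\end{theorem}

\begin{proof}[Proof for $g\le1$]
Theorem \ref{main} covers $g=0$ and all orientable surfaces. So let $g=1$, let $S$ be nonorientable, and use the notation from the proof of that theorem. We may assume that $k=p=q=0$ and $\xe\ne\varnothing$.

The subsurface $R$ homologous to $F$ is a union of annuli. If $\chi^*(F)<0$, we use $T(x,R)$ with pairs of opposite crosscaps. If $\chi^*(F)=0$ and $T(x,R)$ is nonorientable, we use $T(x,R)$ itself. So assume that $\chi^*(S_0)=0$ and that $T(x,R)$ is oriented.

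The circles of $\xe$ are primitive in $H_1(\Sigma)$, so $S_0$ has no disk or M\"obius band components. It therefore consists of annuli and spheres. By Proposition \ref{reduce}(4), one of its annuli joins two circles with the same direction. Each annulus of $R$ joins circles with opposite directions, so $R$ has at least two components.

Let two neighboring components of $R$ be bounded, in order, by $K_1,K_2$ and $K_3,K_4$. Then $K_1$ has the same direction as $K_3$ or $K_4$. In the first case, replace these two annuli by one from $K_1$ to $K_3$ above $\Sigma$ and one from $K_2$ to $K_4$ below. In the second case, use annuli from $K_1$ to $K_4$ and from $K_2$ to $K_3$, both below.

The new banded surface has the same $\chi$ and $\tau$. Since $D$ is connected, the crossing bands determine the orientation of $x$ up to reversal. So the new surface is nonorientable.
\end{proof}

\begin{proof}[Proof for $g\ge2$]
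\emph{The diagram.} Form a plane graph $\Gamma$ from two octahedral graphs by identifying an edge $c=u_0w$ of each, with the two copies on opposite sides of $c$. One face of $\Gamma$ is a quadrilateral with opposite corners $u_0$ and $w$, and the others are triangles. Let $u_1$ and $u_2$ be the vertices antipodal to $u_0$ in the two octahedra. No face has more than one corner in $\{u_0,u_1,u_2\}$.

Subdivide every edge other than $c$, into three edges if it ends at $w$ and into four otherwise. The result is bipartite, with $u_0,u_1,u_2$ in the same class. Let $D$ be an alternating diagram with this Tait graph, the vertices being its black faces. Replace the faces $u_1$ and $u_2$ by a single annulus $A$, and replace $u_0$ by a surface of genus $g-1$ with one boundary circle. Now $D$ lies on a surface $\Sigma$ of genus $g$.

Let $x$ be the state whose circles bound the black faces. Its essential circles $K_0,K_1,K_2$ bound a pair of pants $R$. By bipartiteness, $x$ is the Seifert state of an orientation in which $K_0+K_1+K_2=\partial R$.

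\emph{The best state.} For a state $y$, let $M(y)$ be the largest Euler characteristic of a spanning surface for the crossingless link $y$. By Corollary \ref{geog}, $M(x)=d(x)-1$, and splitting off a contractible circle raises $M$ by one. Any change of one smoothing lowers $M$ by at most one, since we can attach a flat band to a layered surface for $y$.

We claim that $M(y)<M(x)$ for $y\ne x$. Call a crossing changed if $y$ and $x$ differ there. If a subdivided edge has both changed and unchanged crossings, then restoring a changed crossing next to an unchanged one splits off a contractible circle. If all its crossings are changed, restoring them one by one loses at most one and then gains at least two. If only $c$ is changed, restoring it splits off the circle around $w$. So no $y\ne x$ maximizes $M$, which proves the claim.

\emph{Banded surfaces.} Let $T$ be banded, with $\chi(T)\ge M(x)-n$. We show that $T$ is orientable. Removing the bands leaves a spanning surface for a state. By the claim this state is $x$, and the surface has the largest possible Euler characteristic. It therefore has no meridianal boundary compression, and every compression merely splits off a sphere. The proof of Proposition \ref{reduce} now shows that each contractible circle bounds a disk component. The union $F$ of the other components spans $\partial R$, with the largest possible Euler characteristic.

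The interior of $F$ misses the contractible circles and the cores of the crossing bands. These cut $R$ into disks, each of which meets $\partial R$ in at most one arc. So $F$ meets the interior of $R$ in contractible circles and boundary-parallel arcs.

Remove innermost circles by compressing and discarding spheres. An outermost arc cuts a disk off $R$. Between its endpoints $F$ makes no net turn around $\partial R$, since otherwise this disk would give a meridianal boundary compression. An isotopy near $\partial R$ therefore closes the arc into a contractible circle. Continuing in this way, we arrange that $F\cap R=\partial R$ without changing the homeomorphism type of $F$ relative to its boundary.

Now $F\cup R$ is a closed surface embedded in $\Sigma\times I$, so it is orientable (compare \cite[Section 2]{AK}). Hence the Seifert orientation of $\partial R$ extends over $F$, and $T$ is orientable.

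\emph{A nonorientable surface.} Smooth every crossing except $c$ as in $x$. This leaves $K_1$, $K_2$, some $d(x)-1$ contractible circles, and a curve $K$ with one self-crossing that surrounds the faces $u_0$ and $w$. Join the boundaries of these two faces by an arc $\gamma$ in the white face that comes from the quadrilateral.

The ends of $\gamma$ cut $K$ into an arc $K^+$ containing the overpass and an arc $K^-$ containing the underpass. The simple closed curves $C^\pm=K^\pm\cup\gamma$ each separate $K_1$ from $K_2$ in $R$, and they pass on opposite sides of $u_0$. After relabeling, $C^+$ and $K_1$ cobound an annulus in $R$, and so do $C^-$ and $K_2$.

Extend the first annulus across $A$ to $K_2$, and push its interior above $\Sigma$. Extend the second across $A$ to $K_1$, and push its interior below $\Sigma$. The two annuli meet exactly in $\gamma$, so their union is a surface with boundary $K\cup K_1\cup K_2$ and $\chi=-1$. Its interior meets $\Sigma$ only along $\gamma$. We can therefore add disks in $\Sigma$ for the contractible circles, together with the other $n-1$ crossing bands. This gives a spanning surface $S$ with
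\[
\chi(S)=-1+(d(x)-1)-(n-1)=M(x)-n.
\]

Suppose that $S$ is oriented. Since $\Gamma\setminus c$ is connected, its boundary has the Seifert orientation up to reversal. Orient $C^+$ like $K^+$. In $H_1(\Sigma)$ we have $[C^+]=-[K_1]=[K_2]$. But the upper annulus gives $[C^+]+[K_2]=0$, and $[K_2]$ has infinite order. So $S$ is nonorientable, while every nonorientable banded surface has smaller Euler characteristic.
\end{proof}

\subsection{Individual slopes}

We return to $S^3$ and show that the aggregate slope cannot be refined, even if the diagram is allowed to vary.

\begin{theorem}\label{slopes}
There is an alternating link $L=U\cup J\subset S^3$ with a spanning surface $S$ such that no banded surface, for any reduced alternating diagram of $L$, has both the Euler characteristic of $S$ and its slope on $U$.
\end{theorem}

\begin{proof}
Let $L$ be the pretzel link $P(2,1,2,-3)$, and let $S$ be its pretzel surface, made of two disks and four twisted bands. Then $\chi(S)=-2$. The component $U$ that passes through the second column is unknotted, the other component $J$ is a trefoil, and their linking number is $\pm2$.

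The first three columns have the same handedness $\epsilon=\pm1$. The four crossings of $U$ with $J$ contribute $\epsilon/2$ each to the slope on $U$. The band at the self-crossing of $U$ is incompatible with the orientation of $U$, so, like a crosscap, it contributes $2\epsilon$. Thus $S$ has slope $\pm4$ on $U$.

Flype the single crossing next to the last column. Since $1-\frac13=\frac23$, the link $L$ is the Montesinos link with tangles $\frac12,\frac12,\frac23$, and it has a reduced alternating diagram with seven crossings. The Tait graph consists of two vertices joined by three paths of length two, with one edge doubled.

A spanning subgraph with $a$ edges and $r$ components gives a state with $2r+a-5$ circles. For $r=5,4,3,2,1$ we have $a\le0,2,3,5,7$ respectively, so no state has more than five circles. By Theorem \ref{main}, every spanning surface for $L$ has $\chi\le-2$.

Let $D$ be any reduced alternating diagram of $L$. It has seven crossings, since all reduced alternating diagrams of a link have the same number \cite{Ka}. By the bound just proved, its states have at most five circles. The trefoil $J$ needs three self-crossings, and the linking number needs four crossings between $U$ and $J$. These account for all the crossings.

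Let $T$ be banded with $\chi(T)=-2$, and remove its bands at the three self-crossings of $J$. The result $T'$ has $\chi(T')=1$ and the same slope on $U$. Its diagram consists of $j$ free circles and a connected alternating diagram $D_0$, in which $U$ crosses one or two disjoint simple closed curves in a total of four points.

Compress $T'$ until it misses a sphere that separates the free circles from the rest of the link, and discard closed components. The part bounded by the free circles has $\chi\le j$. So the part $T''$ that spans the link of $D_0$ has $\chi(T'')\ge1-j$. It is connected by Corollary \ref{conn}.

If $D_0$ has two components, it has a state with four circles, so $j\le1$ and $\chi(T'')\ge0$. If it has three components, it has a state with three circles, so $j\le2$ and $\chi(T'')\ge-1$. Hence $T''$ is an annulus or a pair of pants, and in particular it is orientable. Its slope on $U$ is then minus the linking number of $U$ with the other components. As there are only four crossings, this slope has absolute value at most two.
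\end{proof}

Finally, some hypothesis on the position of $\Sigma$ is needed in Theorem \ref{main}. Every connected planar diagram becomes alternating on its Turaev surface, a Heegaard surface of $S^3$, and its states keep the same numbers of circles \cite{DFKLS}. Apply this to the two-crossing diagram of the two-component unlink in which one circle lies over the other. Every state has at most two circles, so every banded surface has $\chi\le0$. But the link bounds two disjoint disks.

\end{document}
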